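\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newcommand{\mL}{\mathsf{L}}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mO}{\mathsf{O}}
\newcommand{\dnot}{\mathit{not}\ }
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\At}{\mathrm{At}_0}
\newcommand{\HP}{\tau_{\mathit{HP}}}
\newcommand{\EB}{\tau_{\mathit{EB}}}
\newcommand{\EH}{\tau_{\mathit{EH}}}
\newcommand{\ALCK}{\mathcal{ALCK}_{\mathcal{NF}}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Expressive Power of Autoepistemic Logic and Other Host Logics for Knowledge Base Combination}
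\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ontologies and nonmonotonic rules can be combined by embedding both into one host logic. The main candidates are first-order autoepistemic logic (FO-AEL), the logic MKNF, and quantified equilibrium logic. We determine what FO-AEL can express and show that the three hosts differ strictly in strength. FO-AEL describes exactly the $\Sigma^1_2$ classes of sets of ground atoms. Its simplest embedding of rules already has this power: every FO-AEL theory translates faithfully into a safe normal program plus the single ontology axiom $\exists x\,b(x)$. We classify the six known embeddings and prove a dichotomy: a relational ontology either can be compiled into the rules or gives them the full power of FO-AEL. Validity in Levesque's logic of only knowing is $\Pi^1_2$-complete, so his axiomatization cannot be completed by any $\Sigma^1_2$ system of axioms and infinitary rules. Satisfiability in MKNF is $\Sigma^1_3$-complete, already for the description logic $\ALCK$. Hence MKNF has no computable faithful embedding into FO-AEL, and some $\ALCK$ knowledge base is satisfiable exactly if there is a nonconstructible set of natural numbers.
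\end{abstract}

\section{Introduction}

The languages of the Semantic Web come from two logical traditions. RDF graphs and OWL ontologies are first-order theories, and may speak of individuals that have no name. Rules with default negation are logic programs, and speak only of ground terms. An established way to use the two together is to translate both into a nonmonotonic host logic.

\citet{BEPT11} do this in first-order autoepistemic logic (FO-AEL), under the semantics of \citet{Kon91}. They define six embeddings $\tau$ of programs and combine an ontology $\Phi$ with a program $P$ as $\Phi\cup\tau(P)$. They then chart the cases in which two embeddings yield the same stable expansions. The next example shows how far apart the embeddings can be.

\begin{example}\label{ex:blank}
Let $\Phi=\{\exists x\,b(x)\}$, which amounts to one RDF statement about a blank node. Let $P$ define the numerals $0,s(0),\dots$ by a predicate $\pr{nat}$, and some graph on them by a predicate $\pr{edge}$. Add the rules
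\begin{equation}\label{eq:gadget}
\begin{aligned}
\pr{step}(x,f(x,y),f(x,s(y)))&\leftarrow b(x),\ \pr{nat}(y),\\
g&\leftarrow \pr{step}(x,y,z),\ \dnot\pr{edge}(y,z).
\end{aligned}
\end{equation}
The embedding $\EB$ applies a rule only to named individuals that are known to satisfy its positive body, so it never concludes $g$. The embedding $\HP$ applies the first rule to the blank node $u$. Nothing fixes the values $f(u,0),f(u,s(0)),\dots$, so across all interpretations they run through all sequences. The second rule fires unless the sequence is a path in the graph. Thus $\HP$ concludes $g$ exactly if the graph has no infinite path.
\end{example}

Two questions motivate the work of de Bruijn et al.: which logic should be the host, and which embedding should be used. Besides FO-AEL, they discuss the logic of only knowing \citep{Lev90}, the logic MKNF \citep{Lif91,MR10}, and quantified equilibrium logic (QEL) \citep{PV05,BPPV07}. Their results compare embeddings on one and the same ontology and program. This leaves open whether a difference can be removed by rewriting the knowledge base, and whether one host can stand in for another.

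We answer both questions for arbitrary computable translations. The contribution has three parts.

\begin{enumerate}
\item \emph{What FO-AEL can host.} A class of sets of ground atoms arises from the stable expansions of an FO-AEL theory if and only if it is $\Sigma^1_2$. Moreover, every such class is obtained, one-to-one, from $\{\exists x\,b(x)\}\cup\HP(P)$ for a safe normal program $P$ (Theorem~\ref{th:universal}). These combinations are therefore a normal form for the whole logic.

\item \emph{What each embedding can express.} For each of the six embeddings, with safe or arbitrary programs and each class of ontologies considered by de Bruijn et al., the combinations have either exactly the power of normal programs or exactly that of FO-AEL (Theorem~\ref{th:table}). For $\HP$ we also prove a dichotomy for individual ontologies (Theorem~\ref{th:dichotomy}).

\item \emph{How the hosts compare.} Validity in the logic of only knowing is $\Pi^1_2$-complete (Theorem~\ref{th:ol}). \citet{HL95} showed that Levesque's axioms are incomplete. It now follows that no $\Sigma^1_2$ system of axioms and infinitary rules is sound and complete. Satisfiability in MKNF is $\Sigma^1_3$-complete, and the lower bound holds for the description logic $\ALCK$ of \citet{DNR02} (Theorem~\ref{th:mknf}). Together with an observation on QEL, this gives a strict chain of reasoning problems under many-one reductions:
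\[
\underbrace{\text{logic programs}}_{\Pi^1_1}\ <\
\underbrace{\text{FO-AEL, only knowing}}_{\Pi^1_2}\ <\
\underbrace{\text{MKNF}}_{\Pi^1_3}\ <\
\underbrace{\text{QEL}}_{\text{not analytical}}.
\]
\end{enumerate}
The first two parts concern programs with function symbols, as admitted by de Bruijn et al. The lower bounds for only knowing, MKNF and QEL are function-free.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ael} recalls FO-AEL and the embeddings. The three parts above are Sections~\ref{sec:universal}, \ref{sec:embeddings} and~\ref{sec:hosts}. Section~\ref{sec:sw} applies them to Semantic Web languages. Section~\ref{sec:discussion} discusses their scope, Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:conclusion} concludes. The longer proofs for Sections~\ref{sec:embeddings} and~\ref{sec:hosts} are in the appendix.

\section{Preliminaries}\label{sec:prelim}

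\subsection{First-Order Logic}

We use first-order logic with equality over arbitrary nonempty domains. Outside Section~\ref{sec:hosts}, signatures are finite. Constants count as function symbols. Ground terms are called \emph{names}, and an individual is \emph{named} if some name denotes it.

An \emph{ontology} is a finite set of first-order sentences. It is \emph{universal} if its sentences are universal closures of quantifier-free formulas. This includes the empty, the propositional and the Horn ontologies. It is \emph{generalized Horn} if its sentences have the form $(\forall)\,b_1\land\dots\land b_m\supset\exists\bar y\,h$ with atoms $b_i$ and $h$, where $h$ may be absent. Here $(\forall)$ denotes universal closure.

\subsection{Logic Programs}

A \emph{program} is a finite set of rules
\[
h_1\mid\dots\mid h_l\leftarrow b_1,\dots,b_m,\dnot c_1,\dots,\dnot c_n\qquad(l\ge1)
\]
over equality-free atoms, with at least one constant in its signature. It is \emph{normal} if $l=1$ in every rule. It is \emph{safe} if every variable of a rule occurs in one of the $b_i$. Stable models are defined as by \citet{GL91}. In particular, the \emph{reduct} $P^G$ consists of the ground instances of rules with no $c_j$ in $G$, with their negated atoms removed. For normal $P$, a set $G$ is a stable model if it is the least model of $P^G$.

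\subsection{The Analytical Hierarchy}

We identify terms and formulas with their G\"odel numbers. A relation between numbers and subsets of $\Nat$ is \emph{arithmetical} if it is definable in arithmetic without set quantifiers. It is $\Sigma^1_n$ if it is definable by $n$ alternating set quantifiers, the first existential, followed by an arithmetical formula. The $\Pi^1_n$ relations are the complements. No set parameters are allowed. We use the following standard facts, all of which are effective in the defining formulas \citep{Mos09}.

\begin{enumerate}
\item[(A1)] $\Sigma^1_n$ and $\Pi^1_n$ are closed under $\land$, $\lor$ and number quantifiers, and $\Sigma^1_n$ is closed under existential set quantifiers. Satisfaction in countable structures is $\Delta^1_1$, that is, both $\Sigma^1_1$ and $\Pi^1_1$. The set of true $\Sigma^1_n$ sentences is $\Sigma^1_n$-complete under many-one reductions and is not $\Pi^1_n$.
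\item[(A2)] Every $\Pi^1_1$ class has the form $\{X\mid E_X\text{ has no infinite path}\}$, where the directed graph $E_X\subseteq\Nat^2$ is decided by a fixed machine with oracle $X$. (A path may repeat vertices.)
\item[(A3)] Every $\Sigma^1_2$ class has the form $\{X\mid\exists Y\,(X,Y)\in\mathcal D\}$, where $\mathcal D$ is $\Pi^1_1$ and each $X$ has at most one such $Y$. This is the Novikov--Kond\^o--Addison uniformization theorem.
\end{enumerate}

\section{First-Order Autoepistemic Logic}\label{sec:ael}

FO-AEL adds a belief operator $\mL$ to first-order logic. Formulas are evaluated in a first-order interpretation, relative to a set $\Gamma$ of sentences. Let $\phi$ have free variables $\bar x$. Under the \emph{any-name} semantics, $\mL\phi$ holds if the values of $\bar x$ are named and $\phi(\bar t)\in\Gamma$ for some names $\bar t$ of these values. The \emph{all-name} semantics has ``for all names'' in place of ``for some names''. Our results hold under both.

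A \emph{theory} $\Psi$ is a decidable set of sentences, given by a decision procedure. An interpretation that satisfies $\Psi$ relative to $\Gamma$ is a \emph{$\Gamma$-model} of $\Psi$. A set $T$ is a \emph{stable expansion} of $\Psi$ if it consists of the sentences that hold, relative to $T$, in all $T$-models of $\Psi$. It is \emph{consistent} if there is such a model. We write $\mathrm{Exp}(\Psi)$ for the class of consistent stable expansions. A \emph{consequence} of $\Psi$ is a sentence that lies in all of them.

\begin{proposition}\label{prop:upper}
$\mathrm{Exp}(\Psi)$ is $\Sigma^1_2$, uniformly in $\Psi$.
\end{proposition}

\begin{proof}
Fix $T$. Expand an interpretation by one predicate for each formula $\mL\phi$, and take a countable elementary substructure. It contains all named individuals, and its elements keep their names. So the added predicates still give the meaning of the formulas $\mL\phi$, and countable interpretations suffice. By (A1), the relation ``$\phi$ holds in all $T$-models of $\Psi$'' is $\Pi^1_1$. Hence $T\in\mathrm{Exp}(\Psi)$ is the conjunction of a $\Pi^1_1$ and a $\Sigma^1_1$ condition.
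\end{proof}

The embeddings of \citet{BEPT11} map a rule to the following axioms:
\begin{align*}
\HP,\ \HP^\vee:&\quad(\forall)\ \textstyle\bigwedge_i b_i\land\bigwedge_j\lnot\mL c_j\supset\bigvee_k h_k,\\
\EB,\ \EB^\vee:&\quad(\forall)\ \textstyle\bigwedge_i(b_i\land\mL b_i)\land\bigwedge_j\lnot\mL c_j\supset\bigvee_k h_k,\\
\EH,\ \EH^\vee:&\quad(\forall)\ \textstyle\bigwedge_i(b_i\land\mL b_i)\land\bigwedge_j\lnot\mL c_j\supset\bigvee_k(h_k\land\mL h_k).
\end{align*}
Those without the superscript apply to normal programs only. Besides the rule axioms, $\tau(P)$ contains the \emph{UNA axioms} $\lnot\mL(t=t')\supset t\ne t'$ for all distinct names $t,t'$ over the signature of $P$. The embeddings $\HP^\vee$ and $\EB^\vee$ also add the \emph{PIA axioms} $\alpha\supset\mL\alpha$ for all ground atoms $\alpha$ over that signature.

In this paper, a \emph{combination} is a theory $\Phi\cup\tau(P)$ in which every function symbol of the ontology $\Phi$ occurs in $P$. The UNA axioms then cover all names.

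In a combination, $\mL$ is applied only to atoms, so expansions are determined by their ground atoms. Call a set $G$ of ground atoms, equalities included, a \emph{base} of $\Psi$ if $\Psi$ has a $G$-model and $G$ is the set of ground atoms true in all $G$-models. The next lemma is a variant of a characterization by de Bruijn et al.

\begin{lemma}\label{lem:base}
For a combination $\Psi$, restriction to ground atoms is a bijection from $\mathrm{Exp}(\Psi)$ to the bases of $\Psi$.
\end{lemma}

\begin{proof}
If $G$ is the set of ground atoms in $T$, then the $T$-models are the $G$-models. So consistent expansions restrict to bases. Given a base $G$, the equation for stable expansions defines membership in $T$ by recursion on the nesting depth of $\mL$. It thus has exactly one solution whose ground atoms are $G$.
\end{proof}

For $\Phi=\emptyset$, de Bruijn et al.\ prove that the bases are the stable models of $P$, extended by the atoms $t=t$.

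Call $G$ \emph{congruent} if it contains all atoms $t=t$ and, whenever it contains $t_i=t_i'$ for all $i$, it agrees on $\alpha(\bar t)$ and $\alpha(\bar t')$ for every atom $\alpha(\bar x)$. Every base is congruent.

\begin{lemma}\label{lem:instances}
Let $G$ be congruent, and let an interpretation satisfy the UNA axioms for all names relative to $G$. If $\bar x$ is assigned the values of names $\bar t$, then $\mL\alpha(\bar x)$ holds iff $\alpha(\bar t)\in G$. Hence a rule axiom holds under this assignment iff the axiom of the corresponding ground instance holds.
\end{lemma}

\begin{proof}
If $t$ and $t'$ have the same value, then $G$ contains $t=t'$ by the UNA axioms. So the choice of names is irrelevant.
\end{proof}

\section{Embedding Arbitrary Semantics}\label{sec:universal}

To compare formalisms we allow auxiliary symbols and ask for a bijection between intended models, as \citet{Jan99} does in the propositional case. Fix a finite \emph{visible} signature, and let $\At$ be the set of its equality-free ground atoms.

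\begin{definition}
The \emph{view} of a set $X\subseteq\Nat$ is $X\cap\At$. A theory $\Psi$ \emph{realizes} a class $\cC$ of subsets of $\Nat$ if there is a view-preserving bijection between $\mathrm{Exp}(\Psi)$ and $\cC$. A program realizes $\cC$ if the same holds for its stable models. The \emph{spectrum} of $\Psi$ is the class of views of members of $\mathrm{Exp}(\Psi)$.
\end{definition}

Thus a theory that realizes $\mathrm{Exp}(\Psi)$ is a faithful translation of $\Psi$.

\begin{theorem}\label{th:universal}
From a $\Sigma^1_2$ definition of a class $\cC$ one can compute a safe normal program $P$ such that $\{\exists x\,b(x)\}\cup\HP(P)$ realizes $\cC$. The same holds for $\HP^\vee$.
\end{theorem}

The program guesses a set $X$, computes a graph from it, and tests the graph as in Example~\ref{ex:blank}. We need three lemmas. The first is a standard use of stratified negation \citep[cf.][]{AB90}.

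\begin{lemma}\label{lem:program}
Fix finitely many function symbols, among them $0$ and $s$. Let $R_1^X,\dots,R_m^X$ be relations on the names, defined by arithmetical formulas with a set variable $X$. One can compute a safe normal program $Q$ with exactly these function symbols such that:
\begin{enumerate}
\item[(a)] its stable models are pairwise distinct sets $M_X$, one for each $X\subseteq\Nat$;
\item[(b)] in $M_X$, a predicate $p_i$ defines $R_i^X$, and $\pr{nat}$, $d$ and $\pr{neq}$ define the numerals, the set of all names, and the pairs of distinct names;
\item[(c)] the predicates $d$ and $\pr{neq}$ are defined without negation; and
\item[(d)] each variable $x$ of a rule occurs in a positive body atom $d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $Q$ in layers. The first has the rules $d(h(\bar x))\leftarrow d(x_1),\dots,d(x_k)$ and $\pr{neq}(h(\bar x),h(\bar y))\leftarrow\pr{neq}(x_i,y_i)$ for all function symbols $h$ and positions $i$. It has the facts $\pr{neq}(h(\bar x),h'(\bar y))$ for $h\ne h'$. It also has the usual negation-free rules for the numerals and their equality, addition and multiplication. The second layer guesses $X$:
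\[
\pr{in}(x)\leftarrow\pr{nat}(x),\dnot\pr{out}(x),\qquad
\pr{out}(x)\leftarrow\pr{nat}(x),\dnot\pr{in}(x).
\]
Any arithmetical relation on numerals is now defined with one nonrecursive layer per subformula. In particular, this applies to the functions that compute the G\"odel number of $h(\bar t)$ from those of $\bar t$. A negation-free recursion then relates each name to its G\"odel number, and a last layer defines the $p_i$.

Outside the second layer, negation refers only to lower layers. By the splitting theorem \citep{LT94}, each choice of $X$ extends to exactly one stable model. Finally, add the body atoms required by (d), which changes no stable model.
\end{proof}

Let $\cC$ be a $\Sigma^1_2$ class, and write $X_0=\{n\mid 2n\in X\}$. By (A3) and (A2) there are graphs $E_X$ such that
\begin{equation}\label{eq:bijection}
X\mapsto X_0\ \text{ is a bijection from }\ \{X\mid E_X\text{ has no infinite path}\}\ \text{ onto }\ \cC.
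\end{equation}
Take the visible function symbols and fresh symbols $0$, $s$ and $f$. Let $Q$ be a program from Lemma~\ref{lem:program} such that $\pr{edge}$ defines $E_X$ on the numerals and $M_X$ has the same view as $X_0$. We allow $Q$ to define further relations. Let $K$ consist of the following rules, with $g$ and $\pr{fail}$ fresh:
\[
\pr{fail}\leftarrow\dnot g,\dnot\pr{fail},\qquad
\pr{fail}\leftarrow d(x),\pr{neq}(x,x),\dnot\pr{fail}.
\]
For any of the six embeddings $\tau$, consider a combination
\[
\Psi=\Phi\cup\tau(Q\cup K\cup R).
\]
We assume that $R$ is normal, that $\Phi$ and $R$ use only function symbols of $Q$ and do not mention $\pr{fail}$, and that predicates of $Q$ occur neither in $\Phi$ nor in the heads of $R$.

Call a set $G$ of ground atoms \emph{$X$-regular} if its equalities are exactly the atoms $t=t$, its atoms over the predicates of $Q$ form $M_X$, and it contains $g$ but not $\pr{fail}$.

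\begin{lemma}\label{lem:regular}
Every base of $\Psi$ is $X$-regular for some $X$. If $G$ is $X$-regular, then:
\begin{enumerate}
\item[(a)] in every $G$-model, distinct names have distinct values and $M_X$ is true; and
\item[(b)] the UNA axioms and the rule axioms for $Q\cup K$ hold relative to $G$ in every interpretation where distinct names have distinct values and the predicates of $Q$ hold exactly of the tuples given by $M_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be congruent and let $M$ be the least model of $Q^G$. Suppose that $G$ is a base or that $M\subseteq G$. Then $M$ is true in all $G$-models, by induction on derivations. Indeed, the positive body of a rule instance used in a derivation is true in all $G$-models by induction, and it lies in $G$ in either case. Its negated atoms lie outside $G$. So its head is true by Lemma~\ref{lem:instances}. In particular, $M\subseteq G$ if $G$ is a base.

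Suppose next that $M\subseteq G$, that distinct names have distinct values, and that the predicates of $Q$ hold exactly as given by $M$. Then the rule axioms for $Q$ hold. Indeed, a true antecedent forces all variables to be named, by Lemma~\ref{lem:program}(d). The head of the resulting instance then lies in $M$, and hence in $G$.

For $X$-regular $G$ we have $M=M_X$. The two observations and the UNA axioms give (a) and (b), since in (b) both axioms for $K$ have false antecedents.

Now let $G$ be a base. If $\pr{fail}\in G$, we can make $\pr{fail}$ false in a $G$-model without violating any axiom, a contradiction. So $\pr{fail}\notin G$. If $g\notin G$, the first rule of $K$ makes $\pr{fail}$ true in all $G$-models; so $g\in G$. Suppose $G$ contains $t=t'$ for distinct names. Since $d(t)$ and $\pr{neq}(t,t')$ lie in $M\subseteq G$, also $\pr{neq}(t,t)\in G$. The second rule of $K$ then makes $\pr{fail}$ true in all $G$-models, which is impossible.

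Hence distinct names have distinct values in every $G$-model. Take one, and shrink the predicates of $Q$ to what is given by $M$. The axioms for $Q$ hold by the second observation. In all other axioms these predicates occur only under $\mL$ or positively in antecedents, so those axioms remain true. Thus every atom of $G$ over these predicates lies in $M$. So $M$ is a stable model of $Q$, and $G$ is regular.
\end{proof}

\begin{definition}
The pair $(\Phi,R)$ is a \emph{probe} for $\tau$ if for each $X$ there is a set $A_X$ of equality-free ground atoms, over predicates not in $Q\cup K$, such that
\[
G_X=M_X\cup A_X\cup\{g\}\cup\{t=t\mid t\text{ a name}\}
\]
has the following properties.
\begin{enumerate}
\item[(P1)] If $G$ is $X$-regular, then $A_X$ is true in all $G$-models.
\item[(P2)] If $G\supseteq G_X$ is $X$-regular, then each ground atom outside $G_X$ is false in some $G$-model.
\item[(P3)] $g$ is false in some $G_X$-model iff $E_X$ has an infinite path.
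\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:probe}
If $(\Phi,R)$ is a probe for $\tau$, then $\Psi$ realizes $\cC$.
\end{lemma}

\begin{proof}
A base $G$ is $X$-regular for some $X$. It contains $G_X$ by (P1) and equals $G_X$ by (P2). By (P3), $E_X$ has no infinite path. Conversely, if $E_X$ has no infinite path, then $G_X$ is a base by Lemma~\ref{lem:regular}(a) and (P1)--(P3). Note that (P2), applied to $\pr{fail}$, provides a model. Now use Lemma~\ref{lem:base} and \eqref{eq:bijection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Let $\Phi=\{\exists x\,b(x)\}$, let $R$ consist of the rules \eqref{eq:gadget}, and put $A_X=\emptyset$. We show that this is a probe for $\HP$ and $\HP^\vee$. Property (P1) is trivial. We identify numbers with numerals.

For $\pi\colon\Nat\to\Nat$ define an interpretation $w_\pi$. Its domain consists of the names and one further element $u$. Every name denotes itself, $f(u,n)=\pi(n)$, and the remaining function values are arbitrary. The predicates of $Q$ hold as given by $M_X$. Further, $b$ holds only of $u$, $\pr{step}$ holds of the triples $(u,\pi(n),\pi(n+1))$, $g$ is true, and $\pr{fail}$ is false.

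The ground atoms true in $w_\pi$ are exactly those in $G_X$. So $w_\pi$ satisfies the PIA axioms relative to every $X$-regular $G$. It satisfies $\Phi$ and the axioms for $R$ by construction, and the other axioms by Lemma~\ref{lem:regular}(b). This proves (P2).

If $\pi$ is a path in $E_X$, then $w_\pi$ remains a $G_X$-model when $g$ is made false. Conversely, take a $G_X$-model in which $g$ is false. Choose $e$ satisfying $b$ and put $e_n=f(e,n)$. The first rule of \eqref{eq:gadget} gives $\pr{step}(e,e_n,e_{n+1})$. By the second, $\mL\,\pr{edge}(y,z)$ holds at $(e_n,e_{n+1})$ for all $n$. Each individual has at most one name, so the $e_n$ are values of numerals that form a path in $E_X$. This proves (P3).
\end{proof}

\begin{corollary}\label{cor:ael}
The spectra of FO-AEL theories are exactly the $\Sigma^1_2$ classes of subsets of $\At$. From every theory one can compute a faithful translation of the form $\{\exists x\,b(x)\}\cup\HP(P)$ with $P$ safe and normal. Consequence in FO-AEL is $\Pi^1_2$-complete, already for finite theories and ground atoms.
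\end{corollary}

\begin{proof}
The first two claims and the upper bound follow from Proposition~\ref{prop:upper} and Theorem~\ref{th:universal}. Given a $\Sigma^1_2$ sentence $\sigma$, realize the class $\{X\mid X=\emptyset\land\sigma\}$. A visible atom is then a consequence iff $\sigma$ is false.

To get a finite theory, replace the UNA axioms by $\forall x\,\lnot\pr{neq}(x,x)$. Together with the axioms for $Q$, this sentence implies the UNA axioms. It survives the changes made to models in Lemma~\ref{lem:regular}, and it holds in $w_\pi$. So the proof is unaffected.
\end{proof}

\section{Relationships between the Embeddings}\label{sec:embeddings}

We now ask which combinations reach the power of FO-AEL. Section~\ref{sec:table} states the answer, and Section~\ref{sec:derivation} derives it.

\subsection{Expressive Power of Combinations}\label{sec:table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
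\begin{tabular}{|l|c|c|c|}
\hline
 & \multicolumn{2}{c|}{safe programs} & arbitrary programs\\
ontologies & $\HP,\HP^\vee$ & $\EB,\EB^\vee,\EH,\EH^\vee$ & all six embeddings\\
\hline\hline
arbitrary; generalized Horn & $\Sigma^1_2$ & $\Sigma^1_1$ & $\Sigma^1_2$\\
\hline
universal; Horn; propositional; empty & $\Sigma^1_1$ & $\Sigma^1_1$ & $\Sigma^1_1$\\
\hline
\end{tabular}
\caption{Spectra of combinations. Each entry holds separately for every embedding and every class of ontologies listed for it.}
\label{tab:main}
\end{table}

\begin{theorem}\label{th:table}
Fix an embedding, a class of programs and a class of ontologies with entry $\Sigma^1_n$ in Table~\ref{tab:main}. The spectra of these combinations are exactly the $\Sigma^1_n$ classes of subsets of $\At$, and their consequence problem for ground atoms is $\Pi^1_n$-complete. Moreover:
\begin{enumerate}
\item if $n=1$, one can compute from each such combination $\Psi$ a safe normal program that realizes $\mathrm{Exp}(\Psi)$; and
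\item if $n=2$, one can compute from each FO-AEL theory $\Psi$ such a combination that realizes $\mathrm{Exp}(\Psi)$.
\end{enumerate}
\end{theorem}

De Bruijn et al.\ point out that a combination may rewrite the ontology and the program before embedding them. By (A1), rewriting cannot close the gap in the first row.

\begin{corollary}
No computable map sends each combination $\{\exists x\,b(x)\}\cup\HP(P)$, with $P$ safe and normal, to a combination $\Phi'\cup\tau(P')$ with $P'$ safe and $\tau\in\{\EB,\EB^\vee,\EH,\EH^\vee\}$ so that the one has a consistent stable expansion iff the other does.
\end{corollary}

For $\HP$ we can locate the boundary for individual ontologies. Call $\Phi$ \emph{essentially universal} if there is a universal sentence with the same infinite models.

\begin{theorem}\label{th:dichotomy}
Let $\Phi$ be an ontology without function symbols or constants. Consider the combinations $\Phi\cup\HP(P)$, where $P$ ranges over all normal programs.
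\begin{enumerate}
\item If $\Phi$ is essentially universal, one can compute from each such combination $\Psi$ a safe normal program that realizes $\mathrm{Exp}(\Psi)$. Consequence for ground atoms is in $\Pi^1_1$.
\item Otherwise, these combinations realize every $\Sigma^1_2$ class, for any visible signature disjoint from that of $\Phi$. Consequence for ground atoms is $\Pi^1_2$-complete.
\end{enumerate}
\end{theorem}

\subsection{Derivation of the Results}\label{sec:derivation}

The upper bounds rest on grounding. For a combination $\Psi$ and a set $G$ of ground atoms, define a first-order theory $\Psi^G$ as follows. Replace each rule axiom by the axioms of all ground instances of the rule. Then replace each $\mL\alpha$ by $\top$ if $\alpha\in G$, and by $\bot$ otherwise.

\begin{proposition}\label{prop:ground}
Let $\Psi=\Phi\cup\tau(P)$ be a combination. Suppose that $\Phi$ is universal, or that $P$ is safe and $\tau\in\{\EB,\EB^\vee,\EH,\EH^\vee\}$. Then the class of bases of $\Psi$ is arithmetical, uniformly in $\Psi$.
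\end{proposition}

\begin{proof}
Let $G$ be congruent. By Lemma~\ref{lem:instances}, every $G$-model of $\Psi$ satisfies $\Psi^G$. Conversely, a model $w$ of $\Psi^G$ satisfies the rule axioms under all assignments of named individuals.

If $\Phi$ is universal, the substructure of named individuals of $w$ is therefore a $G$-model, with the same ground atoms as $w$. In the other case, an assignment of an unnamed individual to a variable of a rule falsifies some $\mL b_i$ in the antecedent. So $w$ itself is a $G$-model.

Hence $G$ is a base iff $G$ is congruent, $\Psi^G$ is consistent, and $G$ is the set of ground atoms provable from $\Psi^G$. This condition is arithmetical.
\end{proof}

\begin{proposition}\label{prop:compile}
From an arithmetical definition of a class one can compute a safe normal program that realizes it. From a $\Sigma^1_1$ definition of a class of subsets of $\At$ one can compute a safe normal program whose stable models have exactly these views.
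\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:program} to give $M_X$ the view of $X$, and to make a proposition $g$ true iff $X$ is in the class. The rule $\pr{fail}\leftarrow\dnot g,\dnot\pr{fail}$ removes the other stable models. For a $\Sigma^1_1$ class, let $X$ code both a view and a witness for the set quantifier.
\end{proof}

For the remaining lower bounds, the ontology does the work of the rules \eqref{eq:gadget}, with the help of one unsafe rule.

\begin{proposition}\label{prop:unsafe}
For each of the six embeddings, the rule $\pr{bad}(x,y)\leftarrow\dnot\pr{edge}(x,y)$ forms a probe with the generalized Horn ontology
\[
\exists x\,b(x),\quad
(\forall)\,b(x)\supset\exists y\,r(x,y),\quad
(\forall)\,r(x,y)\supset b(y),\quad
(\forall)\,r(x,y)\land\pr{bad}(x,y)\supset g.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:table}]
For $n=1$, Propositions~\ref{prop:ground} and~\ref{prop:compile} and Lemma~\ref{lem:base} give the translation and the upper bounds. Every $\Sigma^1_1$ spectrum occurs already for the empty ontology, by Proposition~\ref{prop:compile}. For $n=2$, use Proposition~\ref{prop:upper} together with Theorem~\ref{th:universal} for the first column, and with Proposition~\ref{prop:unsafe} and Lemma~\ref{lem:probe} for the last. In both cases hardness follows as in Corollary~\ref{cor:ael}.
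\end{proof}

Proposition~\ref{prop:unsafe} and Theorem~\ref{th:dichotomy} are proved in the appendix.

\section{Relationships between the Host Logics}\label{sec:hosts}

The logic of only knowing and MKNF use \emph{standard names}: the domain is a fixed countably infinite set, and each element is a constant denoting itself. A \emph{world} is an interpretation of a countable signature over this domain. Both logics can be described with two operators $\mK$ and $\mA$. Formulas are evaluated at a world, relative to a pair $(M,N)$ of sets of worlds. The formula $\mK\phi$ holds if $\phi$ holds at all worlds in $M$, and $\mA\phi$ holds if $\phi$ holds at all worlds in $N$, in each case relative to the same pair.

\subsection{The Logic of Only Knowing}

In the logic of \citet{Lev90}, $N$ is the complement of $M$, the operator $\mA$ is written $\mN$, and $\mO\phi$ abbreviates $\mK\phi\land\mN\lnot\phi$. A set $M$ is \emph{maximal} if it contains every world at which all $\mN$-free sentences known in $M$ hold. A sentence is \emph{valid} if it holds at every world for every maximal $M$.

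\begin{theorem}\label{th:ol}
Validity in the logic of only knowing is $\Pi^1_2$-complete. Hardness holds for function-free sentences $\mO\kappa\supset\lnot\mK\delta$, where $\kappa$ is fixed and $\kappa$ and $\delta$ are $\mN$-free. The same is true if $M$ ranges over all sets of worlds.
\end{theorem}

Levesque's own system has a nonrecursive set of axioms, so the fact that validity is not recursively enumerable does not rule out a repair. Theorem~\ref{th:ol} does. Let a \emph{proof system} be any class of pairs $(\Gamma,\phi)$, read as rules with a possibly infinite set $\Gamma$ of premises. Axioms are the rules with $\Gamma=\emptyset$. The theorems form the least set of sentences closed under the rules.

\begin{corollary}\label{cor:axioms}
No $\Sigma^1_2$ proof system is sound and complete for the logic of only knowing.
\end{corollary}

\begin{proof}
A sentence is a theorem iff it lies in some well-ordered set of sentences, each of which follows by a rule from earlier ones. Being a well-order is $\Pi^1_1$, so the set of theorems is $\Sigma^1_2$. By (A1), a $\Pi^1_2$-complete set is not.
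\end{proof}

This covers, for instance, the $\omega$-rule and side conditions that refer to first-order satisfiability or to truth in arithmetic.

\subsection{The Logic MKNF}

In MKNF, negation as failure $\mathsf{not}\,\phi$ is $\lnot\mA\phi$. A pair $(M',M)$ \emph{satisfies} a sentence $\phi$ if $\phi$ holds at all worlds of $M'$ relative to it. A nonempty set $M$ is an \emph{MKNF model} of $\phi$ if $(M,M)$ satisfies $\phi$ and no pair $(M',M)$ with $M'\supsetneq M$ does \citep{MR10}.

The description logic $\ALCK$ \citep{DNR02} is a two-variable fragment. Its roles are $r$, $\mK r$ and $\mA r$, for role names $r$. Its concepts are built from concept names by the Boolean connectives, $\exists R.C$, $\forall R.C$, $\mK C$ and $\mA C$. A knowledge base is a finite set of inclusions $C\sqsubseteq D$ and assertions, read as an MKNF sentence by the usual translation.

\begin{theorem}\label{th:mknf}
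Existence of an MKNF model is $\Sigma^1_3$-complete, both for first-order MKNF sentences and for $\ALCK$ knowledge bases. Entailment is $\Pi^1_3$-complete.
\end{theorem}

The lower bound uses three mechanisms. An axiom $B\sqsubseteq\exists\mK r.C$ lets a model choose an arbitrary known relation, even one of infinite out-degree, and no larger set of worlds can undo the choice. Axioms under $\mA$ then force the chosen relations to form a grid. Finally, the choice of $M$, the choice of $M'$ and the choice of a world act as three alternating set quantifiers on that grid.

\begin{corollary}\label{cor:mknf}
\begin{enumerate}
\item No computable map from $\ALCK$ knowledge bases to FO-AEL theories has the property that a knowledge base has an MKNF model iff its image has a consistent stable expansion.
\item There is an $\ALCK$ knowledge base that, provably in ZFC, has an MKNF model iff some subset of $\Nat$ is not constructible.
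\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:upper} and (A1). The constructible subsets of $\Nat$ form a $\Sigma^1_2$ class \citep[Chapter~25]{Jec03}, so the existence of a nonconstructible one is a $\Sigma^1_3$ sentence. Apply to it the reduction for Theorem~\ref{th:mknf}, whose correctness is proved in ZFC.
\end{proof}

This knowledge base is unsatisfiable in G\"odel's constructible universe and becomes satisfiable when a Cohen real is added.

\subsection{Quantified Equilibrium Logic}

QEL evaluates formulas in pairs $(H,T)$ of interpretations with the same domain and functions, where the relations of $H$ are contained in those of $T$. Atoms are evaluated in $H$, and $\land$, $\lor$, $\forall$ and $\exists$ as usual. An implication holds if it is classically true in $T$ and its consequent holds whenever its antecedent does. Negation is implication of $\bot$. An \emph{equilibrium model} is a classical model $T$ such that no $(H,T)$ with $H\ne T$ is a model. Domains may have any cardinality.

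The next observation parallels results of \citet{Sch87} on circumscription, and its proof is the saturation technique of \citet{EG95}. We include it to complete the comparison.

\begin{proposition}\label{prop:qel}
Truth in second-order arithmetic is many-one reducible to the existence of an equilibrium model for a finite function-free theory.
\end{proposition}

\section{Application to the Semantic Web}\label{sec:sw}

\subsection{RDF, OWL, and Rules}

De Bruijn et al.\ suggest $\HP$ as a way to add negation to the standard combination of RIF rules with RDF and OWL. By Theorem~\ref{th:universal}, a single blank node then gives safe rules with function symbols the full power of FO-AEL. No computable translation into logic programs is correct for this semantics, even if infinite groundings are allowed. With $\EB$ or $\EH$ and safe rules, such a translation exists for every first-order ontology.

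Theorem~\ref{th:dichotomy} separates the OWL~2 profiles. A terminology in OWL~2 RL without individuals or datatypes is equivalent to a universal theory, and can be compiled into the rules. The axiom $A\sqsubseteq\exists r.\top$, available in OWL~2 QL and EL, is not essentially universal, since an infinite substructure of a model may omit a required successor. It therefore gives normal rules the full power of FO-AEL.

\subsection{Hybrid MKNF Knowledge Bases}

A \emph{hybrid knowledge base} \citep{MR10} is a function-free conjunction of $\mK\bigwedge\Phi$ and rules
\[
(\forall)\ \textstyle\bigwedge_i\mK b_i\land\bigwedge_j\mathsf{not}\,c_j\supset\bigvee_k\mK h_k.
\]
Corollary~\ref{cor:mknf} does not extend to this fragment, even without any safety condition.

\begin{proposition}
From every hybrid knowledge base one can compute a combination $\{\exists x\,b(x)\}\cup\HP(P)$ that realizes the sets of known atoms of its MKNF models.
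\end{proposition}

\begin{proof}
Let $W_G$ be the set of worlds satisfying $\Phi\cup G$. Call $G$ \emph{closed} if $W_G\ne\emptyset$ and each ground atom outside $G$ fails in some world of $W_G$. This is a $\Sigma^1_1$ condition. The atoms known in any nonempty set of worlds satisfying $\Phi$ form a closed set. By maximality, an MKNF model with known atoms $G$ equals $W_G$.

Hence $G$ belongs to an MKNF model iff it is closed, it satisfies the rules, and no closed $G'\subsetneq G$ satisfies the rules when $\mK$ is read in $G'$ and $\mathsf{not}$ in $G$. This condition is $\Sigma^1_2$, so Theorem~\ref{th:universal} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Which Semantics FO-AEL Can Host}

A class of subsets of $\Nat$ is $\Sigma^1_2$ iff it is definable by a $\Sigma_1$ formula of set theory without parameters \citep[Chapter~25]{Jec03}. Such a formula asserts that some set, of any size, passes a test with bounded quantifiers. So Corollary~\ref{cor:ael} says that FO-AEL hosts exactly those semantics whose intended sets of ground atoms have certificates of this kind. A model of an ontology together with a transfinite fixpoint iteration is one such certificate.

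By Shoenfield's absoluteness theorem, consequence in FO-AEL is unaffected by forcing or by passing to the constructible universe. Corollary~\ref{cor:mknf} shows that unrestricted MKNF lacks this property. This is a reason to prefer FO-AEL, or the rule fragment of MKNF, as the basis of a standard.

\subsection{Scope of the Results}

The lower bounds of Sections~\ref{sec:universal} and~\ref{sec:embeddings} need infinitely many names. A function-free combination has only finitely many candidate bases, and each is checked by finitely many first-order entailments.

The $\Sigma^1_1$ entries of Table~\ref{tab:main} use our convention that the program mentions all function symbols of the ontology. De Bruijn et al.\ also consider theories $\Phi\cup\tau(P)$ that violate it. Lemma~\ref{lem:instances} is not available for those, and we claim only the upper bound of Proposition~\ref{prop:upper}.

Finally, our translations use auxiliary symbols, and we do not claim that they are modular or of polynomial size. The impossibility results, on the other hand, exclude all computable translations.

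\section{Related Work}\label{sec:related}

\subsection{Complexity of Nonmonotonic Logics}

The $\Pi^1_1$-completeness of reasoning with stable models is due to \citet{MNR94} and \citet{Sch95}, and \citet{EG97} extend it to disjunctive programs. Proposition~\ref{prop:compile} is a form of their results. \citet{Sch87} shows that circumscription over countable models reaches the second level of the analytical hierarchy. His result is the closest analogue of Theorem~\ref{th:universal}. There the second set quantifier comes from minimization, whereas here it comes from an unnamed individual.

In the propositional case, autoepistemic consequence is $\Pi^p_2$-complete \citep{Got92}. Entailment in MKNF is $\Pi^p_3$-complete, as shown by \citet{Ros99} on the basis of \citet{DNR97}. Our bounds have the same quantifier patterns, and our upper bounds follow the familiar method of guessing the values of modal subformulas. Unlike in the propositional case, the resulting separations are unconditional.

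\citet{HL95} refuted Levesque's conjecture that his axioms are complete for the first-order language. To our knowledge, the degree of the validity problem had not been determined.

\subsection{Combinations of Rules and Ontologies}

The six embeddings and the classes of ontologies are those of \citet{BEPT11}. \citet{BET08} study embeddings of several particular combinations into FO-AEL with standard names. \citet{MR10} prove that hybrid knowledge bases are undecidable without DL-safety, and determine the complexity of DL-safe fragments.

\citet{DNR02} give a decision procedure for a restricted class of $\ALCK$ knowledge bases. Theorem~\ref{th:mknf} shows that some restriction is necessary. Its proof uses the recurring tilings of \citet{Har86}. It also uses modal formulas to impose second-order conditions on a frame, in the tradition of \citet{Tho75}; one of them is Segerberg's induction axiom from dynamic logic.

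\section{Conclusion}\label{sec:conclusion}

FO-AEL expresses exactly the $\Sigma^1_2$ classes, and safe normal rules under $\HP$ reach this power with one existential fact. With safe rules, the embeddings with epistemic bodies stay at the level of logic programs for every ontology. The logic of only knowing lies at the level of FO-AEL, MKNF one level above it, and QEL above the whole analytical hierarchy.

Several questions remain. The dichotomy of Theorem~\ref{th:dichotomy} does not cover ontologies with constants, or the other embeddings. It is also open which of the translations can be made modular. Finally, Corollary~\ref{cor:axioms} leaves room for complete proof systems for fragments of the logic of only knowing, and it would be useful to know how large such fragments can be.

\appendix

\section{Appendix: Proofs of Sections \ref{sec:embeddings} and \ref{sec:hosts}}

\subsection*{Proofs of Section \ref{sec:embeddings}}

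\begin{proof}[Proof of Proposition~\ref{prop:unsafe}]
Put $A_X=\{\pr{bad}(t,t')\mid\pr{edge}(t,t')\notin M_X\}$. Property (P1) follows from Lemma~\ref{lem:instances}.

For a sequence $t_0,t_1,\dots$ of names, consider the Herbrand interpretation given by $G_X$ and all atoms $b(t_n)$ and $r(t_n,t_{n+1})$. It is a $G$-model for every $X$-regular $G\supseteq G_X$. Indeed, the ontology holds, and Lemma~\ref{lem:regular}(b) covers $Q\cup K$. The new rule axiom holds because all individuals are named and $A_X\subseteq G$. The PIA axioms hold because $b$ and $r$ do not occur in the program. Two different constant sequences now give (P2).

If the sequence is a path in $E_X$, we may make $g$ false. Conversely, a $G_X$-model in which $g$ is false has an infinite $r$-path with no pair in $\pr{bad}$. By the rule axiom, $\mL\,\pr{edge}(x,y)$ holds at each pair on the path. So it yields an infinite path in $E_X$, which proves (P3).
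\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
(1) By compactness there are a universal sentence $\psi$ and a number $m$ such that $\Phi$ and $\psi$ agree on all structures with at least $m$ elements. Let $G$ be congruent, and let $\alpha$ be a ground atom or $\bot$. We claim that $\alpha$ is false in some $G$-model of $\Psi$ iff one of the following first-order theories is consistent:
\begin{enumerate}
\item[(i)] for some names $t_1,\dots,t_m$, the theory $\Psi^G\cup\{\lnot\alpha\}\cup\{t_i\ne t_j\mid i<j\}$;
\item[(ii)] for some finite set $F$ of names, the theory consisting of $\lnot\alpha$, a sentence saying that the values of $F$ are closed under all function symbols, and $\Psi$ with each $\mL\beta(\bar x)$ replaced by
\[
\textstyle\bigvee\{\bar x=\bar t\mid\bar t\text{ a tuple over }F,\ \beta(\bar t)\in G\}.
\]
\end{enumerate}
A $G$-model that falsifies $\alpha$ and has at least $m$ named individuals satisfies a theory (i). Conversely, the named individuals in a model of (i) form a substructure with at least $m$ elements. It satisfies $\psi$, hence $\Phi$, and is a $G$-model as in Proposition~\ref{prop:ground}.

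Under the closure sentence in (ii), the named individuals are exactly the values of $F$. The UNA axioms are ground, so the replacement keeps their meaning. By Lemma~\ref{lem:instances}, it then keeps the meaning of all axioms. Thus the theories (ii) describe exactly the $G$-models that falsify $\alpha$ and have finitely many named individuals. This proves the claim.

It follows that the class of bases is arithmetical, uniformly in $P$. Apply Proposition~\ref{prop:compile} and Lemma~\ref{lem:base}.

\medskip\noindent
(2) We use the \L o\'s--Tarski theorem relative to the theory of infinite sets \citep[Section~6.5]{Hod93}. Since $\Phi$ is not essentially universal, some model $\mathfrak B$ of $\Phi$ has an infinite substructure $\mathfrak A$ that is not a model of $\Phi$. With a unary predicate for the substructure, this situation is described by a consistent decidable set of sentences. By the arithmetized completeness theorem \citep[\S72]{Kle52}, that set has a countable model with arithmetical relations. So we may assume that the domain of $\mathfrak A$ is the set of names of $Q$ and that its relations are arithmetical.

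For each predicate $p$ of $\Phi$, let $Q$ also define $p^+$ and $p^-$ as the relation $p^{\mathfrak A}$ and its complement. Let $R$ consist of the rules \eqref{eq:gadget} and, for all such $p$,
\[
b(x)\leftarrow\dnot d(x),\qquad
p(\bar x)\leftarrow p^+(\bar x),\qquad
g\leftarrow p(\bar x),p^-(\bar x).
\]
Let $A_X$ be the set of atoms $p(\bar t)$ true in $\mathfrak A$. We show that $(\Phi,R)$ is a probe for $\HP$. Property (P1) follows from Lemma~\ref{lem:regular}(a).

Define $w_\pi$ as in the proof of Theorem~\ref{th:universal}, but on the domain of $\mathfrak B$. Interpret the predicates of $\Phi$ as in $\mathfrak B$, and treat every element outside $\mathfrak A$ as $u$ was treated there. Then $w_\pi$ is a $G$-model for every $X$-regular $G$, and its true ground atoms are exactly $G_X$. This gives (P2). If $\pi$ is a path in $E_X$, no rule with head $g$ has a true antecedent, so $g$ can be made false.

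Conversely, take a $G_X$-model in which $g$ is false. By the last two rules displayed above, its named individuals form a copy of $\mathfrak A$. The model satisfies $\Phi$ and $\mathfrak A$ does not, so some individual is unnamed. That individual falsifies $\mL d(x)$ and hence satisfies $b$. The argument for Theorem~\ref{th:universal} now yields an infinite path in $E_X$. This proves (P3).

Lemma~\ref{lem:probe} gives the first claim of (2), and the second follows as in Corollary~\ref{cor:ael}.
\end{proof}

\subsection*{Proofs of Section \ref{sec:hosts}}

For the upper bounds we code sets of worlds by sets of sentences. A \emph{valuation} $V$ is a set of sentences of the forms $\mK\psi$ and $\mA\psi$, in which standard names may occur. We write $w\models_V\phi$ if $\phi$ holds at $w$ when the instances of its outermost modal subformulas are looked up in $V$. This relation is $\Delta^1_1$.

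A pair $(M,N)$ \emph{induces} $V$ if, for all sentences $\psi$,
\[
\mK\psi\in V\iff w\models_V\psi\text{ for all }w\in M,\qquad
\mA\psi\in V\iff w\models_V\psi\text{ for all }w\in N.
\]
By induction on modal depth, each pair induces exactly one valuation, and $\models_V$ is then truth relative to that pair. If membership in $M$ and $N$ is $\Delta^1_1$ in some parameters, then ``$(M,N)$ induces $V$'' is $\Sigma^1_2$ in $V$ and those parameters.

\begin{proof}[Proof of Theorem~\ref{th:ol}]
\emph{Upper bound.} Let $M_V$ be the set of worlds $w$ with $w\models_V\psi$ for all $\mN$-free $\psi$ such that $\mK\psi\in V$. A maximal set that, with its complement, induces $V$ equals $M_V$. Conversely, if $M_V$ and its complement induce $V$, then $M_V$ is maximal. So $\phi$ is satisfiable iff there are $V$ and $w$ such that $M_V$ and its complement induce $V$ and $w\models_V\phi$. This is $\Sigma^1_2$.

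If arbitrary sets are allowed, let $M$ induce $V$. Let $M_0\subseteq M$ consist of one counterexample from $M$ for each $\mK\psi\notin V$, and of all worlds that falsify some $\psi$ with $\mN\psi\in V$. Then $M_0$ and its complement still induce $V$. Membership in $M_0$ is $\Delta^1_1$ in $V$ and a countable list of worlds, so the same bound follows.

\emph{Lower bound.} Let $\exists X\forall Y\,\theta$ be a $\Sigma^1_2$ sentence. Write $\theta$ with predicates $\bar p$ for zero, successor, addition, multiplication and $X$, and a unary predicate $Y$. Let $\delta_0$ be the conjunction of $\theta$, the Dedekind axioms for zero and successor, the recursion equations for the two operations, and the induction axiom for $Y$. Include the statements that the arithmetic predicates are graphs of functions. Relations $\bar S$ on the domain satisfy $\forall Y\,\delta_0$ iff they form a copy of the natural numbers with a set $X$ such that $\forall Y\,\theta$.

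Obtain $\delta$ from $\delta_0$ by replacing each atom $p_i(\bar x)$ by $\mK p_i(\bar x)$, and put
\[
\kappa=\textstyle\bigwedge_i\forall\bar x\,(\mK p_i(\bar x)\supset p_i(\bar x)).
\]
Let $M_{\bar S}$ be the set of worlds in which each $p_i$ contains $S_i$. If $\bar S$ are the known parts of $\bar p$ in $M$, then the worlds satisfying $\kappa$ are those of $M_{\bar S}$. The known parts in $M_{\bar S}$ are $\bar S$. So $\mO\kappa$ holds exactly for the sets $M_{\bar S}$. Each of them is defined by its known atoms, and so is maximal.

In $M_{\bar S}$ the predicate $Y$ takes every value. Hence $\mK\delta$ holds iff $\bar S$ satisfies $\forall Y\,\delta_0$. Thus $\mO\kappa\supset\lnot\mK\delta$ is valid iff the given sentence is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mknf}]
\emph{Upper bound.} Let $W(V)$ be the set of worlds $w$ with $w\models_V\psi$ for all $\mK\psi\in V$. If $(M',M)$ induces $V$, then $M'\subseteq W(V)$, and $(W(V),M)$ also induces $V$. A pair satisfies $\phi$ iff its valuation contains $\mK\phi$. So every MKNF model has the form $W(V)$, and in the maximality condition it suffices to consider sets $W(V')$.

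The MKNF models of $\phi$ are therefore the nonempty sets $W(V)$ such that
\begin{itemize}
\item $(W(V),W(V))$ induces $V$, and $\mK\phi\in V$; and
\item there is no $V'$ with $\mK\phi\in V'$ and $W(V')\supsetneq W(V)$ that is induced by $(W(V'),W(V))$.
\end{itemize}
The first condition is $\Sigma^1_2$ and the second is $\Pi^1_2$. This gives both upper bounds.

\medskip\noindent
\emph{Tilings.} Let $\sigma=\exists X\forall Y\,\xi(X,Y)$, where $\xi$ is $\Sigma^1_1$. By (A2), $\xi(X,Y)$ says that a graph decidable from $X$ and $Y$ has an infinite path. A nondeterministic Turing machine, started with $X$ and $Y$ on two tracks of its tape, can guess such a path and enter a special state after each edge it has verified. Encode its runs as tilings of $\Nat^2$ in the usual way, one configuration per row \citep{Har86}.

We obtain a finite set $\mathcal T$ of tiles with horizontal and vertical compatibility relations, and subsets $\mathcal T_{\mathrm{start}}$, $\mathcal T_{\mathrm{rec}}$ and $\mathcal T_{ij}$ for $i,j\in\{0,1\}$. Call a compatible tiling \emph{good for $(X,Y)$} if the origin has a tile from $\mathcal T_{\mathrm{start}}$, each point $(n,0)$ has a tile from $\mathcal T_{X(n)Y(n)}$, and infinitely many rows contain a tile from $\mathcal T_{\mathrm{rec}}$. Then $\xi(X,Y)$ holds iff some tiling is good for $(X,Y)$.

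\medskip\noindent
\emph{The knowledge base.} We use one individual $o$ and the role names $h,v,h',v',u$. Write $\langle r\rangle C$ for $\exists\mA r.C$ and $[r]C$ for $\forall\mA r.C$, and use $\to$ and $\leftrightarrow$ as Boolean abbreviations on concepts. There are three groups of axioms.

The \emph{choice axioms} are, for each role name $r$ and each $D\in\{\pr{Col},\pr{Row},X\}$,
\[
B_r\sqsubseteq\exists\mK r.C_r,\qquad\top\sqsubseteq\mK D\sqcup\mK\lnot D,
\]
where $B_r$ and $C_r$ are fresh concept names.

The \emph{grid axioms} are the assertion $\mA(\pr{Col}\sqcap\pr{Row}\sqcap\pr{Sat})(o)$ and the inclusions $\top\sqsubseteq\mA F$, for the following concepts $F$ and a concept name $W$:
\begin{gather}
\langle h\rangle W\leftrightarrow[h]W,\qquad\langle v\rangle W\leftrightarrow[v]W,\label{g1}\\
\langle h\rangle\langle v\rangle W\leftrightarrow\langle v\rangle\langle h\rangle W,\qquad
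\langle h\rangle\langle h'\rangle W\leftrightarrow W,\qquad
\langle v\rangle\langle v'\rangle W\leftrightarrow W,\label{g2}\\
[u]W\to W\sqcap[h][u]W\sqcap[v][u]W,\label{g3}\\
W\sqcap[u](W\to[h]W\sqcap[v]W)\to[u]W,\label{g4}\\
[h]\lnot\pr{Col}\sqcap[v]\lnot\pr{Row}\sqcap(\pr{Col}\to[v]\pr{Col})\sqcap(\pr{Row}\to[h]\pr{Row}).\label{g5}
\end{gather}
Their truth relative to $(M',M)$ depends only on $M$.

The \emph{saturation axioms} are
\[
(\mK\pr{Sat}\to[u]Y)(o),\qquad(\mK\pr{Sat}\sqcup\lnot\Theta)(o).
\]
To define $\Theta$, take a concept name $Z_t$ for each tile $t$, and write $Z_{\mathcal S}$ for the disjunction of the $Z_t$ with $t\in\mathcal S$. Write $C^1=C$ and $C^0=\lnot C$. Then $\Theta=Z_{\mathcal T_{\mathrm{start}}}\sqcap[u]\Theta_0$, where $\Theta_0$ is the conjunction of:
\begin{itemize}
\item a concept saying that exactly one $Z_t$ holds;
\item $Z_t\to[h]Z_{H(t)}\sqcap[v]Z_{V(t)}$ for each tile $t$, where $H(t)$ and $V(t)$ are its compatible right and upper neighbours;
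\item $\pr{Row}\sqcap X^i\sqcap(\mK Y)^j\to Z_{\mathcal T_{ij}}$ for $i,j\in\{0,1\}$; and
\item $\pr{Col}\to\langle u\rangle Z_{\mathcal T_{\mathrm{rec}}}$.
\end{itemize}
We show that this knowledge base has an MKNF model iff $\sigma$ is true.

\medskip\noindent
($\Rightarrow$) Let $M$ be an MKNF model, and let $S_r$ be the extension of $\mK r$ in $M$. By the choice axioms, $\pr{Col}$, $\pr{Row}$ and $X$ each have the same extension in all worlds of $M$. By the grid assertion, $\mK\pr{Sat}$ holds at $o$.

Let $M'$ be the closure of $M$ under arbitrary changes to the extension of $W$. This concept name occurs only in grid axioms, so $(M',M)$ satisfies the knowledge base. Hence $M'=M$. Therefore \eqref{g1}--\eqref{g5} hold at every individual for \emph{every} subset $W$ of the domain, with $\mA r$ read as $S_r$.

By \eqref{g1}, $S_h$ and $S_v$ are total functions. By \eqref{g2}, they commute and are injective. Let $S^*$ be the reflexive transitive closure of $S_h\cup S_v$. Taking $W=S_u(x)$ in \eqref{g3} shows that $S_u(x)$ contains $x$, $S_u(S_h(x))$ and $S_u(S_v(x))$. So $S^*\subseteq S_u$. Taking $W=S^*(x)$ in \eqref{g4} gives $S_u\subseteq S^*$.

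Consider the map $(m,n)\mapsto S_h^mS_v^n(o)$. By \eqref{g5}, the image of $(m,n)$ is in $\pr{Col}$ iff $m=0$, and in $\pr{Row}$ iff $n=0$. Suppose $(m,n)$ and $(m',n')$ have the same image and $m<m'$. Cancelling $S_h^m$ identifies a point in $\pr{Col}$ with one outside it. So $m=m'$, and symmetrically $n=n'$. We may thus identify the image with $\Nat^2$, on which $S_u$ is the product order.

Put $X_*=\{n\mid(n,0)\text{ is in }X\}$, and suppose that $\xi(X_*,Y_*)$ fails for some $Y_*\subseteq\Nat$. Take a world of $M$, make $\pr{Sat}$ empty in it, and give $Y$ the extension $Y_*\times\{0\}$. Call the result $w'$, and let $M'=M\cup\{w'\}$. This is a proper superset of $M$.

The pair $(M',M)$ satisfies the choice axioms, which mention neither $\pr{Sat}$ nor $Y$, and it satisfies the grid axioms. Now $\mK\pr{Sat}$ fails at $o$, so the first saturation axiom holds. In all worlds of $M$, the concept $Y$ contains the grid. So on the grid, $\mK Y$ has the extension $Y_*\times\{0\}$ in $M'$. A world of $M'$ with $\Theta$ true at $o$ would then describe a tiling that is good for $(X_*,Y_*)$. There is none, so the second saturation axiom holds too. This contradicts the maximality of $M$, and $\sigma$ is true.

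\medskip\noindent
($\Leftarrow$) Let $X_*$ satisfy $\forall Y\,\xi(X_*,Y)$. Identify the domain with $\Nat^2$, with $o=(0,0)$. Let $S_h$ and $S_v$ be the two successor relations, $S_{h'}$ and $S_{v'}$ their converses, and $S_u$ the product order. Let $M$ consist of all worlds in which:
\begin{enumerate}
\item[(i)] each role name $r$ contains $S_r$, and each element of $B_r$ has an $S_r$-successor in $C_r$;
\item[(ii)] $\pr{Col}$, $\pr{Row}$ and $X$ are $\{0\}\times\Nat$, $\Nat\times\{0\}$ and $X_*\times\{0\}$; and
\item[(iii)] $\pr{Sat}$ contains $o$, and $Y$ is the whole domain.
\end{enumerate}
The known part of $r$ in $M$ is $S_r$, and $(M,M)$ satisfies all three groups of axioms.

Suppose that $M'\supseteq M$ and that $(M',M)$ satisfies the knowledge base. The known part of $r$ in $M'$ is contained in $S_r$. For $(x,y)\in S_r$, some world of $M$ has $B_r=\{x\}$ and $C_r=\{y\}$. The choice axiom at that world forces $(x,y)$ to remain known. So the known part is $S_r$, and the choice axioms imply (i) and (ii) for all worlds of $M'$.

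Let $Y_*=\{n\mid\mK Y\text{ holds at }(n,0)\text{ in }M'\}$. Some tiling is good for $(X_*,Y_*)$. The $Z_t$ are unconstrained in $M$, so some world of $M$ describes this tiling. At that world, $\Theta$ holds at $o$ relative to $(M',M)$. By the second saturation axiom, $\mK\pr{Sat}$ holds at $o$. By the first, all worlds of $M'$ then satisfy (iii). Hence $M'=M$, and $M$ is an MKNF model.

Finally, a knowledge base entails $\bot(o)$ iff it has no MKNF model. This gives the lower bound for entailment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qel}]
The two-sorted structure of second-order arithmetic is characterized up to isomorphism by a relational sentence $\forall Y\,\theta(\bar p,Y)$, with $Y$ unary and $\theta$ first-order. The formula $\theta$ contains the arithmetic axioms from the proof of Theorem~\ref{th:ol} and extensionality for the sort of sets. It also says that some set has exactly the numbers in $Y$ as its members. We may add any first-order sentence about this structure to $\theta$. So it suffices to express satisfiability of sentences $\forall Y\,\theta$.

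Put $\theta$ in negation normal form, and obtain $\theta'$ by replacing each $\lnot Y(x)$ by $Y'(x)$. Take the theory consisting of $\forall\bar x\,(p_i(\bar x)\lor\lnot p_i(\bar x))$ for all $i$, and
\[
\forall x\,(Y(x)\lor Y'(x)),\qquad
\theta'\supset\pr{sat},\qquad
\pr{sat}\supset\forall x\,(Y(x)\land Y'(x)),\qquad
\lnot\lnot\pr{sat}.
\]
Its classical models $T$ are the interpretations in which $\pr{sat}$ is true and $Y$ and $Y'$ are the whole domain. For $H\ne T$, the pair $(H,T)$ is a model iff $H$ agrees with $T$ on $\bar p$, the sets $Y$ and $Y'$ cover the domain in $H$, and $\pr{sat}$ and $\theta'$ are false in $H$. Since $\theta'$ is monotone in $Y$ and $Y'$, we may take $Y'$ to be the complement of $Y$. So such an $H$ exists iff $\theta$ fails for some $Y$. Hence $T$ is an equilibrium model iff it satisfies $\forall Y\,\theta$.
\end{proof}

\end{document}
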